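\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\density}{\mathrm D}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Undecidability of Density Thresholds for Pinwheel Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinwheel scheduling asks for a perpetual schedule, one task per day, in which task $i$ never waits more than $a_i$ days. Kawamura proved that density $\sum_i 1/a_i\le 5/6$ guarantees a schedule by reducing infinitely many instances to a finite search, and several other sharp thresholds have since been obtained in this way. We show that no such method works in general. Given an instance $B$ and a rational number $\rho$, it is undecidable whether every instance of density below $\rho$ that consists of $B$ and some identical tasks is schedulable. This holds even when the number of distinct periods is bounded by a constant. Hence some sharp density thresholds are true but unprovable in ZFC, if ZFC is consistent. In contrast, these thresholds are always rational and can be computed to any precision.
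\end{abstract}

\section{Introduction}

A single server often has to attend to several recurring tasks, none of which may be neglected for too long. In the \emph{pinwheel scheduling} (PS) problem \cite{HMRTV89}, an instance is a finite list $A=(a_i)_i$ of positive integers, called \emph{periods}. A \emph{schedule} assigns at most one task to each day in $\Zset$ so that task $i$ appears among any $a_i$ consecutive days. If there is one, $A$ is \emph{schedulable}. A schedulable instance has a periodic schedule, and schedulability is decidable by searching a finite graph \cite[Theorem~2.1]{HMRTV89}.

Much of the theory concerns \emph{density thresholds}: within an infinite class of instances, how small must the \emph{density} $\density(A)=\sum_i 1/a_i$ be to guarantee a schedule? The answer is $1$ for instances with two distinct periods \cite{HRTV92} and $\frac56$ for three \cite{LL97}. Kawamura \cite{Kaw26} proved the conjecture of Chan and Chin \cite{CC93} that it is $\frac56$ for the class of all instances. His proof reduces this class to finitely many instances, which a computer then schedules. Computer-assisted proofs have since given sharp thresholds for the covering variant \cite{KK26,Mis26}, and for real periods, including the classes with all periods at least $4$ or at least $5$ \cite{FGOW26}.

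These successes suggest that a correctly guessed threshold might always be confirmed by a large enough computation. We show that this fails already for very simple classes. Write $A\sqcup B$ for the instance with the tasks of both $A$ and $B$, and $a^{\times n}$ for $n$ tasks of period $a$. The \emph{threshold} of an instance $B$ is
\[
 \tau(B)=\inf\bigl\{\,\density(B\sqcup a^{\times n}) : a,n\ge1,\ B\sqcup a^{\times n}\text{ is unschedulable}\,\bigr\}.
\]
Kawamura's theorem gives $\tau(B)\ge\frac56$ for every $B$, with equality for $B=(2,3)$.

\begin{theorem}\label{thm:main}
No algorithm decides, given an instance $B$ and a rational number $\rho$, whether $\tau(B)\ge\rho$. More precisely, there are an instance $B_0$ and a positive integer $c$ such that the instances $B_m=B_0\sqcup(cm+1)^{\times m}$ satisfy
\begin{equation}\label{eq:threshold}
 \tau(B_m)\le\density(B_m)+\frac1c
\end{equation}
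for all $m\ge1$, and the set of $m$ for which equality holds is $\Pi_1$-complete.
\end{theorem}

Thus deciding equality is exactly as hard as deciding whether a Turing machine runs forever. Since $n/a<1/c$ means $a\ge cn+1$, and increasing a period preserves schedulability, equality in \eqref{eq:threshold} is the statement
\begin{equation}\label{eq:family}
 B_m\sqcup(cn+1)^{\times n}\text{ is schedulable for every }n\ge1 .
\end{equation}

\subsection*{Further Results}

Kawamura \cite{Kaw26} closes by asking whether his theorem has a short proof. Some threshold theorems have no proof at all.

\begin{corollary}\label{cor}
If ZFC is consistent, there is an $m$ for which \eqref{eq:family} is true but not provable in ZFC. Also, no computable function of $m$ bounds the least counterexample $n$ to \eqref{eq:family} whenever there is one.
\end{corollary}

\begin{proof}
A counterexample can be verified by a finite computation, so a consistent ZFC proves no false case of \eqref{eq:family}. If it proved all true cases, searching for a proof and a counterexample in parallel would decide \eqref{eq:family}. A computable bound would decide it too.
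\end{proof}

The difficulty lies entirely in the sharp value.

\begin{theorem}\label{thm:approx}
The threshold $\tau(B)$ is rational for every $B$. There is an algorithm that, given $B$ and a rational $\varepsilon>0$, computes it to within $\varepsilon$.
\end{theorem}

\subsection*{Related Work}

The known hardness results concern one instance at a time. PS is NP-hard \cite{KM26}, strongly so at density $1$ \cite{KLS26}, and Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis and Tolias \cite{FKMPPPT26} proved that it is PSPACE-complete.

That last paper is the closest to ours, and several ideas used below appear there. It groups days into blocks in which tasks may fall freely but rise only slowly. It encodes periodic satisfiability \cite{Orl81} in a calendar of available slots. It enforces the calendar by labelling slots with private primes and testing their order up to reflection. Its reduction does not apply directly here, because the periods there must divide the length of the calendar, and the calendar is enforced only on long finite windows. We need one fixed instance that enforces a calendar at all times on tasks of unbounded periods. We also need a schedule for \emph{every} $n$ in \eqref{eq:family}, whatever its residues and common factors. We give all proofs in full.

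Simulating a Turing machine by local rules is standard in the theory of tilings \cite{Ber66}. Our use of strips of equal width resembles that of Jeandel and Vanier \cite{JV15}.

\subsection*{Organization of the paper}

Section~\ref{sec:calendars} introduces calendars and states the lemma that realizes them by PS instances. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from this lemma, and Section~\ref{sec:realize} proves the lemma. Section~\ref{sec:approx} proves Theorem~\ref{thm:approx}. We use the Chinese remainder theorem (CRT) and Dirichlet's theorem on primes in arithmetic progressions.

\section{Calendars}\label{sec:calendars}

Write $[h]=\{1,\dots,h\}$. A \emph{calendar} consists of integers $h\ge3$ and $1\le k<h$, a prime $P\ge4h$, and a $k$-element set $F(\alpha)\subseteq[h]$ of \emph{open levels} for each $\alpha\in\Zset_P$. A tuple $b=(b_1,\dots,b_k)$ of positive integers, called \emph{steps}, \emph{fits} the calendar if there are functions $y_1,\dots,y_k\colon\Zset\to[h]$ such that, for all $f\in\Zset$ and $j\in[k]$,
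\[
 \{y_1(f),\dots,y_k(f)\}=F(f\bmod P),\qquad y_j(f+b_j)\le y_j(f)+1 .
\]
We say that \emph{player} $j$ is at level $y_j(f)$ at time $f$. So the players share out the open levels, and in one of its own steps a player may fall any distance but rise by at most one. The tuple \emph{fits periodically} if the $y_j$ can be chosen periodic.

\begin{lemma}\label{lem:realize}
For every calendar and every number $H$, there are an instance $A_0$ and positive integers $c$ and $\Lambda$, with every prime factor of $\Lambda$ equal to $P$ or larger than $H$, such that the following holds. For any tuple $b$, let
\[
 A(b)=A_0\sqcup(cb_1+1)^{\times b_1}\sqcup\dots\sqcup(cb_k+1)^{\times b_k}.
\]
\begin{enumerate}
\item If $b$ fits, then $A(b)$ is schedulable.
\item If $A(b)$ is schedulable and $\Lambda,b_1,\dots,b_k$ are pairwise coprime, then $b$ fits periodically.
\item Adding any task to $A(b)$ gives an unschedulable instance.
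\end{enumerate}
\end{lemma}

The point is that $A_0$ does not depend on $b$. A player with step $n$ passes information $n$ time units ahead, so $n$ identical tasks act as a memory of size $n$ attached to a fixed device.

\section{Proof of the Main Theorem}\label{sec:main}

A \emph{linked formula} has Boolean variables $x_1,\dots,x_V$, a set of nonempty clauses, and three nonempty lists of \emph{links} $(i,i')$ with $i\ne i'$. Each clause has only positive or only negative literals. For integers $K,L\ge0$, put $(\ell_1,\ell_2,\ell_3)=(1,K,L)$. A \emph{$(K,L)$-solution} is a sequence of assignments $x(t)\in\{0,1\}^V$, $t\in\Zset$, each satisfying all clauses, such that
\[
 x_i(t)\le x_{i'}(t+\ell_d)
\]
for all $t$ and every link $(i,i')$ in the $d$th list.

We first write a formula in which $K$ names a Turing machine and $L$ is the length of its tape. We then turn this formula into a calendar.

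\subsection*{From Machines to a Formula}

Fix an effective enumeration of Turing machines by $e=1,2,\dots$, all run on the empty input.

\begin{lemma}\label{lem:formula}
There is a linked formula with the following property. Let $K-1$ be a prime congruent to $2$ modulo $3$, and let $e$ be the exponent of $3$ in $K$. If machine $e$ runs forever, there is a $(K,L)$-solution for every $L\ge0$. If it halts, there is none for any sufficiently large prime $L\equiv2\pmod3$.
\end{lemma}

\begin{proof}
It suffices to impose on a sequence over a finite alphabet a \emph{local rule}: a condition, required for all $t$, on the symbols at $t+o_1+o_2K+o_3L$, where $(o_1,o_2,o_3)$ ranges over a fixed box. Indeed, let $x(t)$ encode all these symbols in bits, and include a variable for the complement of each bit. A positive and a negative clause enforce each complement, and the rule can then be written with positive clauses. The consistency of $x(t)$ with $x(t+\ell_d)$ is a set of equalities between bits, and each equality is two links, one for the bits and one for their complements.

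\emph{Rulers.} An \emph{$\ell$-ruler} consists of a set of \emph{borders}, a set of \emph{marks} (both subsets of $\Zset$), and a colouring $\chi\colon\Zset\to\Zset_3$ such that:
\begin{itemize}
\item the borders are invariant under translation by $\ell$, the marks are invariant under translation by $\ell+1$, and no two borders are adjacent;
\item $\chi(t+1)=\chi(t)+1$ unless $t+1$ is a border, and $\chi(t+\ell)\ne\chi(t)+2$;
\item for any borders $t<t'$ there is a mark in $[t,t']$, and for any marks $t<t'$ there is a border in $(t,t')$.
\end{itemize}
For $\ell=L$ or $\ell=K-1$ these are local rules. The last one needs two extra bits, which record whether a mark or a border is still awaited.

If $\ell\not\equiv2\pmod3$, there is an $\ell$-ruler with no borders or marks, coloured by $t\bmod3$. If $\ell\equiv2\pmod3$, there is one with borders $\ell\Zset$ and marks $(\ell+1)\Zset$, coloured by $(t\bmod\ell)\bmod3$.

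We claim that if $\ell\equiv2\pmod3$ is prime, then in every $\ell$-ruler consecutive borders are $\ell$ apart and consecutive marks are $\ell+1$ apart. The colouring forces borders to exist, and hence marks. As $\ell$ and $\ell+1$ are coprime, any gap between borders and any gap between marks occur in every relative position. By the third condition, a gap between marks is therefore at most one longer, and also at least one longer, than any gap between borders. So all gaps between borders have one length $w\ge2$, and all gaps between marks have length $w+1$. Since $w$ divides $\ell$, we get $w=\ell$.

\emph{The computation.} Let $U$ be a machine on a one-way infinite tape that does the following on an input of 0s and 1s, without ever moving left of the first cell. It finds the first two 1s and their distance $x$, and computes the exponent $e$ of $3$ in $x+1$. It then simulates machine $e$, treating the rest of the input as blank, and halts if that machine does.

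Our sequence carries a $(K-1)$-ruler, an $L$-ruler, a reset bit, and a tape cell, which may hold the head and its state. Each border of the $L$-ruler begins a new \emph{row}. The remaining rules are these.
\begin{itemize}
\item The reset bit changes only at the beginning of a row. There it is $1$ if and only if that position is a mark of the $L$-ruler.
\item If the reset bit at $t$ is $1$, cell $t$ contains 1 or 0 according as $t$ is a border of the $(K-1)$-ruler or not. It holds the head, in the initial state, if and only if $t$ begins a row.
\item Otherwise, cell $t$ results from cells $t-L-1$, $t-L$, $t-L+1$ by one move of $U$. A neighbour lying in a different row from $t-L$ is read as having no head.
\item The halting state does not appear.
\end{itemize}
A head that leaves its row to the right simply vanishes.

Suppose that machine $e$ runs forever, and use the rulers given above. If $L\not\equiv2\pmod3$, set all reset bits and cells to 0. Otherwise the resets determine the rows. They follow runs of $U$ until the head vanishes or the next reset comes, so the halting state never appears.

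Suppose that machine $e$ halts. Then, for some $T$, the machine $U$ halts within $T$ moves on each of the $K-1$ inputs whose 1s form a residue class modulo $K-1$. Let $L>T$ be a prime congruent to $2$ modulo $3$. By the claim, the rows of any solution have length $L$, and exactly one in every $L+1$ rows is reset, to a prefix of such an input. The halting state appears within the next $T$ rows, a contradiction.
\end{proof}

\subsection*{From a Formula to a Calendar}

\begin{lemma}\label{lem:calendar}
For every linked formula there are a calendar, integers $0<s_2,s_3<P$ with $s_2\equiv1\pmod6$ and $s_3$ even, and pairwise coprime steps $b_1,\dots,b_{k-2}$ coprime to $3P$, with the following properties. Let $K\ge0$ and $m=s_2+KP$.
\begin{enumerate}
\item If there is a $(K,L)$-solution for every $L\ge0$, then $(b_1,\dots,b_{k-2},m,n)$ fits for every $n\ge1$.
\item If $(b_1,\dots,b_{k-2},m,s_3+LP)$ has pairwise coprime entries and fits periodically, then there is a $(K,L)$-solution.
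\end{enumerate}
\end{lemma}

\begin{proof}
We call time $tP+f$, where $0\le f<P$, \emph{position} $f$ of \emph{block} $t$. In the first part of each block, a player will be either high or low, and cannot go from low to high. The calendar prescribes how many players are low at each position, and these counts express the formula. The rest of the block lets the players climb back. A separate band of levels takes care of those $n$ that are not of the form $s_3+LP$.

\emph{Tracks.} A \emph{track} has a \emph{stride} and a set of \emph{live} residues modulo the stride. It is live at the positions with these residues and \emph{dead} at the others. Take distinct primes $p_1,\dots,p_V\ge5$ and a large odd multiple $N$ of $3p_1\cdots p_V$. The \emph{variable track} $i$ has stride $p_i$ and the single live residue $0$. The three \emph{link tracks} have strides
\[
 s_1=4N+1,\qquad s_2=6N+1,\qquad s_3=5N+1 .
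\]
By the CRT, for large $N$ we can choose distinct positions as follows.
\begin{itemize}
\item For each negative clause choose a \emph{negative} position in $[0,N)$, and for each positive clause a \emph{positive} position in $[N,2N)$, at which the live variable tracks are exactly those of the clause.
\item For each link $(i,i')$ in list $d$, choose $u\in[0,N)$ congruent to $0$ modulo $p_i$, to $-1$ modulo $p_{i'}$, and to $1$ modulo the other $p_j$. Make $u$ a live residue of link track $d$. Call $u$ negative and $u+s_d$ positive.
\end{itemize}
The link tracks have no other live residues. Among the tracks so far, those live at $u$ are variable track $i$ and link track $d$, and those live at $u+s_d$ are variable track $i'$ and link track $d$. Note that $u+s_d\le7N<u+2s_d$.

For $0\le f\le7N$, let $v(f)\le V+1$ be the number of variable and link tracks live at $f$. Add $V+1$ \emph{slack tracks} whose strides are distinct primes larger than $8N$. Choose their live residues in $[0,7N]$ so that $v(f)-1$ of them are live at each positive or negative position $f$, and $v(f)$ at every other $f$. Give each the one further live residue $7N+1$.

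Let $\kappa$ be the number of tracks and $\Pi$ the product of their strides. The strides are pairwise coprime, only $s_3$ is even, and each track has both a live and a dead residue. Put $R=7N+3\Pi+1$, and for $0\le f<R$ let
\[
 Z(f)=\begin{cases}
 v(f)-1&\text{if $f$ is positive},\\
 v(f)&\text{for the other }f\le7N,\\
 \text{the number of all tracks live at }f&\text{if }f>7N.
 \end{cases}
\]

\emph{The calendar.} Put $G=\kappa R+1$, $E=G+\kappa(R+1)$, $h=4+E+\kappa$ and $k=\kappa+1$. Take a prime $P\equiv1\pmod{3\Pi}$ with $P\ge4h$ and $P\ge R+2\Pi(E+1)$.

Each position has one open level in the \emph{band} $\{1,2,3\}$: level $1$ at position $0$, level $3$ at position $s_3$, and level $2$ elsewhere. Its other $\kappa$ open levels are at least $5$. For $f<R$, with $\beta(f)=4+\kappa(R-f)$, they are the \emph{low} levels $\beta(f)+i$ for $i\in[Z(f)]$ and the \emph{high} levels $G+\beta(f)+i$ for $i\in[\kappa-Z(f)]$. For $f\ge R$ they are
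\begin{equation}\label{eq:ramp}
 4+\min\Bigl\{E,\Bigl\lfloor\frac{f-R}{2\Pi}\Bigr\rfloor\Bigr\}+j,\qquad j\in[\kappa].
\end{equation}
Consider a step from position $f$ to position $f'$, where $f<f'<R$, in the same or another block. A move from low to high rises by at least $2$ and is forbidden. All other moves among low and high levels fall and are allowed.

Each track has its own player, whose step is congruent to the stride modulo $P$. For variable and slack tracks the step equals the stride. For the link tracks the steps are $s_1+P$, $m=s_2+KP$, and the last entry of the tuple, if that is $s_3+LP$. Thus the player of link track $d$ advances $\ell_d$ blocks in stepping from $u$ to $u+s_d$. One more player, the \emph{substitute}, has as its step a prime congruent to $2s_3$ modulo $P$ and larger than $2P$. Since $s_1+P\equiv4N+2\pmod{3\Pi}$, the $k-2$ fixed steps are pairwise coprime and coprime to $3P$.

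\emph{Proof of (i).} First let $n\equiv s_3\pmod P$, so that $n=s_3+LP$ with $L\ge0$, and take a $(K,L)$-solution. Keep the substitute in the band, which is possible for any step not congruent to $s_3$. At position $f<R$ of block $t$, make a track's player high if the track is dead, and low if it is live and $f>7N$. For tracks live at $f\le7N$, proceed as follows.
\begin{itemize}
\item Variable player $i$ is high if and only if $x_i(t)=1$.
\item For a link $(i,i')$ placed at $u$, the link player is high at $u$ if and only if $x_i(t)=0$, and high at $u+s_d$ if and only if $x_{i'}(t)=0$.
\item Just enough slack players are low to make $Z(f)$ low players in all.
\end{itemize}
The last choice is possible because, among the $v(f)$ other live players, at least one is low at a negative position and at least one is high at a positive position. No player steps from low to high; for the link players this is the link inequality.

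At positions $f\ge R$, the player of the $j$th track takes the $j$th level in \eqref{eq:ramp}. A step advances the position by at most $2\Pi$. So the player falls on entering this stretch and rises by at most one per step inside it. It leaves from a level above $4+E$, which is above all high levels. Hence the tuple fits.

Now let $n\not\equiv s_3\pmod P$. Use the same levels, built from any $(K,L)$-solution, but exchange the last player with the substitute. The last player can stay in the band. The substitute can play link track $3$: its step advances the position by $2s_3$, where $7N<2s_3\le2\Pi$, so within $[0,R)$ it leads either from a dead position to a dead one, or to a live position beyond $7N$, where it is low.

\emph{Proof of (ii).} Level $4$ is never open, so no step leaves the band, and by periodicity no step enters it. The indicator that a given player is in the band thus has that player's step as a period. These indicators sum to $1$, so each also has the product of the other steps as a period, and is therefore constant. Hence one player is always in the band. It is not the last player, which would have to step from level $1$ to level $3$.

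Count the substitute as a second player of link track $3$. We claim that a player outside the band is high at every position $f\le7N+\Pi$ where its track is dead. By the CRT there is a position $f'\in(7N+\Pi,R)$ at which all tracks are dead and which is congruent to $f$ modulo the stride (modulo $2s_3$ for link track $3$). The player's steps lead from $f$ to $f'$, where it is high because $Z(f')=0$. So it is high at $f$.

Suppose that the player in the band is not the substitute, so that it is the only player of its track. There is a position in $(7N,7N+\Pi]$ at which only this track is live. Some player is low there, contradicting the claim. So the substitute is in the band.

It follows that at each $f\le7N$ the $Z(f)$ low players all belong to live tracks. At a negative position only $Z(f)-1$ slack tracks are live, so some live variable or link player is low. At a positive position $Z(f)<v(f)$, so some live variable or link player is high.

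Let $x_i(t)=1$ if variable player $i$ is high at position $N$ of block $t$, and $x_i(t)=0$ otherwise. In the first case it is high at all its live positions before $N$, and in the second it is low at all its live positions in $[N,R)$. So $x(t)$ satisfies the clauses. Finally, take a link $(i,i')$ in list $d$, placed at $u$, with $x_i(t)=1$. The link player is low at position $u$ of block $t$, and hence at position $u+s_d$ of block $t+\ell_d$. Variable player $i'$ is high there, so $x_{i'}(t+\ell_d)=1$.
\end{proof}

\subsection*{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:calendar} to the formula of Lemma~\ref{lem:formula}, and then Lemma~\ref{lem:realize} with $H=3b_1\cdots b_{k-2}$. Let
\[
 B_0=A_0\sqcup(cb_1+1)^{\times b_1}\sqcup\dots\sqcup(cb_{k-2}+1)^{\times b_{k-2}}.
\]
By Lemma~\ref{lem:realize}(iii), $B_m\sqcup(cn+1)^{\times(n+1)}$ is unschedulable. Letting $n\to\infty$ gives \eqref{eq:threshold}. Equality is the $\Pi_1$ statement \eqref{eq:family}. It remains to compute, from $e$, an $m$ for which \eqref{eq:family} holds if and only if machine $e$ runs forever.

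The factors of $\Delta=\Lambda b_1\cdots b_{k-2}$ are pairwise coprime, and $3\nmid\Delta$. By Dirichlet's theorem we can find an odd prime $x\equiv3^e-1\pmod{3^{e+1}}$ such that $s_2+(x+1)P$ is divisible by no prime factor $p\notin\{2,P\}$ of $\Delta$. Indeed, each such $p$ is at least $5$ and excludes only one residue of $x$ besides $0$. Put $K=x+1$ and $m=s_2+KP$. Then $m\equiv1\pmod6$ and $P\nmid m$, so $m$ is coprime to $3\Delta$.

If machine $e$ runs forever, \eqref{eq:family} follows from Lemmas~\ref{lem:formula}, \ref{lem:calendar}(i) and \ref{lem:realize}(i).

If it halts, choose in the same way a large prime $L\equiv2\pmod3$ such that $n=s_3+LP$ is coprime to $m\Delta$. Here $n$ is automatically odd and not divisible by $P$. There is no $(K,L)$-solution, so $B_m\sqcup(cn+1)^{\times n}$ is unschedulable by Lemmas~\ref{lem:calendar}(ii) and \ref{lem:realize}(ii).
\end{proof}

\section{Realizing Calendars (Proof of Lemma~\ref{lem:realize})}\label{sec:realize}

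\subsection*{Weeks}

A \emph{weekly instance} is a list of tasks, each either \emph{rigid} or \emph{mobile} and each with a positive integer \emph{step} $b$, whose \emph{loads} $1/b$ sum to $h$. A \emph{weekly schedule} makes each task \emph{due} in one residue class of weeks modulo its step, and gives the tasks due in each week distinct levels in $[h]$. A rigid task keeps its level forever. A mobile task rises by at most one from each visit to the next. Since the total load is $h$, exactly $h$ tasks are due in every week.

Let $q=h+1$. The \emph{associated} PS instance has a \emph{clock} task of period $q$, a task of period $qb$ for each rigid task of step $b$, and one of period $qb+1$ for each mobile task of step $b$. A weekly schedule gives a schedule for it: put the clock on the multiples of $q$, and read level $y$ of week $w$ as day $qw+y$. The converse holds if mobile tasks are rare.

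\begin{lemma}\label{lem:weeks}
If the mobile tasks have total load $\mu<1/h$, then every periodic schedule of the associated instance arises in this way, up to translation. In particular, it has no idle day.
\end{lemma}

\begin{proof}
Let the schedule repeat every $T$ days, with $C$ clock days in each repetition. Call $q-g$ the \emph{shortfall} of a gap of length $g$ between consecutive clock days. The shortfalls are nonnegative and sum to $S=qC-T$.

A rigid task of step $b$ is performed at least $T/(qb)=(C-S/q)/b$ times. Suppose that $b+u$ clock days, $u\ge1$, lie between consecutive visits of a mobile task of step $b$. The first and last of them are at most $qb-1$ apart, so the gaps between them have total shortfall at least $q(u-1)+1\ge u$. Hence this task is performed at least $(C-S)/b$ times. Counting days gives
\[
 qC-S=T\ge C+(h-\mu)\Bigl(C-\frac Sq\Bigr)+\mu(C-S)=qC-\frac{h+h\mu}{q}\,S .
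\]
As $h+h\mu<q$, we get $S=0$, and all these bounds are equalities. So the clock is performed exactly every $q$ days, no day is idle, and a task of step $b$ is performed exactly $C/b$ times. At most $b$ clock days separate its consecutive visits, so exactly $b$ do. The level of a mobile task then rises by at most one per visit. That of a rigid task never rises, and so is constant by periodicity.
\end{proof}

\subsection*{The Construction}

Call $(\alpha,y)\in\Zset_P\times[h]$ a \emph{cell} of \emph{phase} $\alpha$. It is \emph{open} if $y\in F(\alpha)$ and \emph{closed} otherwise. We interleave six copies of the calendar. Copies $1,\dots,5$ contain probes, which force the tasks blocking the closed cells into the right places. The probes need gaps among these tasks, and leaving gaps in five copies will force the closed cells of copy $0$ to be blocked permanently.

For nonzero $s\in\Zset_P$, an \emph{$s$-path} is a set of cells $\{(\alpha,\gamma(\alpha)):\alpha\in\Zset_P\}$ that contains an open cell and satisfies $\gamma(\alpha+s)\le\gamma(\alpha)+1$ for all $\alpha$. For $0<t<P$,
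\begin{equation}\label{eq:path}
 \text{$(\alpha,y)$ and $(\alpha+ts,y')$ lie on an $s$-path if } -(P-t)\le y'-y\le t .
\end{equation}
Indeed, both arcs between these cells can then be filled in, and the longer arc has at least $2h$ steps, so it can be routed through an open cell. In particular, any two cells of different phases lie on some path: choose $s$ so that $t=(P-1)/2$.

Give each closed cell one \emph{label}, shared by the copies $e\in[5]$. Give each open cell five labels, one for each $e\in[5]$. Choose distinct primes, all larger than $H$ and $P$, as follows: a prime $M\equiv1\pmod P$ for each label, a prime $u_s\equiv s\pmod P$ for each $s\ne0$, and a prime $r\equiv1\pmod P$ exceeding the number of probes below. Let $\Lambda$ be $P$ times their product. Put $Q=h(k+1)$ and $c=6Qq$. Our weekly instance has the following tasks.
\begin{itemize}
\item \emph{Spacers}: $(Q-1)h$ rigid tasks of step $Q$.
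\item \emph{Posts}, all rigid. A closed label with prime $M$ has $M-2$ posts of step $QPM$, one of step $2QPM$ and one of step $3QPM$. An open label with prime $M$ has one post of step $6QPM$.
\item \emph{Probes}: one mobile task for each $e\in[5]$, each $s$ and each $s$-path. Its \emph{own} labels are the $P$ labels of the path in copy $e$. Its step is $6Qv$, where $v$ is $ru_s$ times the product of the primes of its own labels. Thus $v\equiv s\pmod P$.
\item \emph{Players}: player $j$ consists of $b_j$ mobile tasks of step $6Qb_j$.
\item \emph{Fillers}: rigid tasks of step $6Q\Lambda$, as many as bring the total load to $h$.
\end{itemize}
The players have load $k/(6Q)$ whatever $b$ is. So the number of fillers does not depend on $b$, and the placement below shows that it is a nonnegative integer. The associated PS instance therefore has the form $A(b)$. The mobile load is at most $(k+1)/(6Q)<1/h$, so Lemma~\ref{lem:weeks} applies. It gives part (iii), since a periodic schedule with an extra task would give one for $A(b)$ with idle days.

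\subsection*{Building a Schedule (Part (i))}

The spacers fill the weeks not divisible by $Q$. Say that week $Qg$ belongs to copy $g\bmod6$ and has the phase $\alpha$ with $g\equiv6\alpha\pmod P$. All posts for a cell $(\alpha,y)$ are put at level $y$ in weeks of phase $\alpha$.

For a closed label, the $M-2$ equal posts take $g\equiv2,\dots,M-1\pmod M$. The post of step $2QPM$ takes the even $g\equiv0\pmod M$, and that of step $3QPM$ takes the $g\equiv1\pmod M$ divisible by $3$. The post of an open label takes $g\equiv2\pmod M$ in its copy. So in copy $e\in[5]$ every label leaves free the residue $\nu_e$, where $\nu_e=0$ for odd $e$ and $\nu_e=1$ for even $e$.

The $i$th probe takes the weeks of its copy $e$ in which $g$ is congruent to $\nu_e$ modulo the primes of its own labels, to $i$ modulo $r$, and to $0$ modulo $u_s$. It follows the levels of its path, which is allowed because each visit advances the phase by $s$. No two probes are due in the same week.

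The open cells of copy $0$ are untouched, and we reserve them for the players. The remaining free slots repeat every $6Q\Lambda$ weeks and go to the fillers. Finally, if $b$ fits, the task of player $j$ numbered $f\bmod b_j$ takes level $y_j(f)$ in week $6Qf$.

\subsection*{Recovering the Calendar (Part (ii))}

Take a periodic schedule of $A(b)$, which is a weekly schedule by Lemma~\ref{lem:weeks}. Call a residue class of weeks modulo $6Q$ a \emph{zone}, and one modulo $6QP$ a \emph{column}.

\emph{Step 1: counting.} The number of tasks of player $j$ due in a week has period $6Qb_j$. It equals $h$ minus the number of other tasks due, so it also has period $6Q\Lambda\prod_{i\ne j}b_i$. By coprimality it has period $6Q$. Its average is $1/(6Q)$, so the player has one task in every week of one zone and none elsewhere.

A spacer, player or label \emph{occupies} a column if it has a task due in some week of that column. A spacer or player is then present in all weeks of the column. A post that is due in a column is due in exactly every $M$th week of it. By the CRT, all occupants of a column are present together in some week, so there are at most $h$ of them.

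A spacer occupies $6P$ columns, a player $P$, an open label one, and a closed label at least six. The total is at least
\[
 6P(Q-1)h+Pk+5Pk+6P(h-k)=6QPh .
\]
So every column has exactly $h$ occupants, and every closed label occupies exactly six columns. These six form a residue class modulo $QP$ and lie in six different zones.

\emph{Step 2: the zones.} A probe stays in one zone, and any $P$ consecutive visits pass through its $P$ columns. Delaying such a run by $P$ visits moves each visit $v$ places along its column. Each label occupies at most one column of the zone, and its prime is coprime to $v$ unless it is an own label. So the CRT gives:
\begin{quote}
($*$) Starting from any column of its zone, the probe has $P$ consecutive visits at each of which all occupants other than its own labels are present.
\end{quote}
A week holds only $h$ tasks, so each of the $P$ columns is occupied by an own label. Hence the $P$ own labels occupy the $P$ columns of this zone, one each.

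Fix $e\in[5]$. An open label occupies only one zone, every phase has an open cell, and any two cells of different phases lie on a path. It follows that all probes of copy $e$ lie in one zone $Z_e$, and that all $Ph$ labels of copy $e$ occupy columns of it. They are its only occupants, so $Z_1,\dots,Z_5$ are distinct. A closed label occupies all five, so they lie in one residue class modulo $Q$. Let $Z_0$ be the sixth zone of this class. The spacers avoid the class and therefore fill all other weeks. So all players are in $Z_0$.

\emph{Step 3: the closed cells are blocked.} In a column of $Z_e$, $e\in[5]$, any two posts with different labels are due together in some week, so they have different levels. There are $h$ labels and $h$ levels, so the posts of one label that are due in this column share a level. For a closed label, every post is due in at least two of its six columns, hence in some $Z_e$, and the posts of step $QPM$ are due in all six. So all its posts have the same level.

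Its posts of steps $2QPM$ and $3QPM$ have exactly one column in common. There all $M$ posts are due, in different weeks, so the label is present in every week of this column. The column cannot lie in $Z_e$ with $e\in[5]$: by ($*$), a probe of copy $e$ owning the label would meet $h$ other tasks. Hence each closed label holds its level in every week of its column in $Z_0$.

\emph{Step 4: the arrangement.} Number the columns of $Z_1$ by $\Zset_P$ in order of time, and consider the labels of copy $1$. Labels of different phases are owned by a common probe, so they occupy different columns. Hence the label of $(\alpha,y)$ has column $\sigma(\alpha)$ and level $\pi_\alpha(y)$, for some permutations $\sigma$ of $\Zset_P$ and $\pi_\alpha$ of $[h]$.

Let $\alpha\ne\alpha'$, put $s=\sigma(\alpha')-\sigma(\alpha)$, and write $\alpha'=\alpha+ts$ with $0<t<P$. The probe of an $s$-path visits column $\sigma(\alpha')$ right after column $\sigma(\alpha)$. During the visits in ($*$), it must take the levels of its own labels. So \eqref{eq:path} gives
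\begin{equation}\label{eq:rigid}
 \pi_{\alpha'}(y')\le\pi_\alpha(y)+1\qquad\text{whenever } -(P-t)\le y'-y\le t .
\end{equation}

Let $I(y)=\{y'\in[h]:|y'-y|\le1\}$. Applying \eqref{eq:rigid} to $(\alpha,\alpha')$ and to $(\alpha',\alpha)$ shows that $\pi_{\alpha'}(I(y))\subseteq I(\pi_\alpha(y))$. Summing the sizes over $y$ shows that equality holds. Any two phases differ from some third phase $\alpha'$, and the sets $I(y)$ are distinct because $h\ge3$. So all $\pi_\alpha$ are the same permutation. It preserves adjacency, so it is the identity or the reversal of $[h]$.

Reversing both the order of the weeks and the order of the levels turns a weekly schedule into another one. So we may assume that every $\pi_\alpha$ is the identity. Then \eqref{eq:rigid} with $(y,y')=(1,3)$ forces $t=1$. That is, $\sigma(\alpha')-\sigma(\alpha)=\alpha'-\alpha$, and $\sigma$ is a translation.

The columns of the closed labels in $Z_0$ are their columns in $Z_1$ shifted by a common multiple of $QP$ weeks. So we can number the weeks of $Z_0$ consecutively by $f\in\Zset$ in such a way that, by Step 3, the levels outside $F(f\bmod P)$ are blocked in week $f$. The $k$ players take the other $k$ levels. The task of player $j$ that is due in week $f$ is next due in week $f+b_j$, at most one level higher. Hence $b$ fits periodically, and Lemma~\ref{lem:realize} is proved.\qed

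\section{Approximating the Threshold}\label{sec:approx}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If $B$ is unschedulable, then $\tau(B)=\density(B)$. Otherwise consider its state graph, whose vertices record how long each task has waited and whose edges perform one task or leave the day idle. The schedules of $B$ are its doubly infinite walks. Let $W$ be the number of vertices, and let $\eta$ be the largest proportion of idle edges on a cycle. This is a rational number that we can compute.

Let $g(a)$ be the largest $n\ge0$ for which $B\sqcup a^{\times n}$ is schedulable. The existence of periodic schedules gives $g(a)\le\eta a$. Repeating a best cycle leaves at least $\eta a-W$ idle days in any $a$ consecutive days, and the added tasks can take the idle days in turn. So $g(a)\ge\eta a-W$. Now
\[
 \tau(B)=\density(B)+\inf_{a\ge1}\frac{g(a)+1}{a}.
\]
The terms converge to $\eta$, so the infimum is either $\eta$ or one of the terms, and is rational. The $a$th term exceeds $\eta-W/a$. So the minimum of $\eta$ and the terms with $a\le W/\varepsilon$ is within $\varepsilon$ of the infimum.
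\end{proof}

\section{Conclusion}

For the classes studied here, a finite search proves every density bound strictly below the threshold, yet no algorithm, and no consistent effective extension of ZFC, settles all the sharp bounds. Kawamura \cite{Kaw26} points out that his reduction to finitely many cases might have lost too much, and that a suitable choice of its parameter turned out to succeed. By Theorem~\ref{thm:main}, no computable reduction of this kind succeeds for every true threshold.

Our result has clear limits. The instance $B_0$ is enormous, and we do not know how few distinct periods suffice. We also use in an essential way that the added tasks are identical. So the theorem does not cover the class of all instances with periods at least $m$. The threshold for that class is $1-(\log m)^{\Theta(1)}/m$ by the work of Fetik \cite{Fet26}, and we have not determined its exact order.

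\begin{question}
Is it decidable, given $m$ and a rational $\rho$, whether every instance with all periods at least $m$ and density below $\rho$ is schedulable?
\end{question}

\end{document}
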